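\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Vs}{V_{\rm s}}
\newcommand{\Vt}{V_{\rm t}}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\DF}{D_{\rm F}}
\newcommand{\ent}{\mathfrak{s}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The Balian--Werthamer state]{The Balian--Werthamer state in BCS theory with general pair interactions}
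\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Bardeen--Cooper--Schrieffer functional for spin-$\frac12$ fermions in three dimensions, with no restriction on the spin structure of the pairs, and determine its minimizers for interactions that favor $p$-wave pairing. For a class of ferromagnetic exchange interactions of arbitrary strength, at every chemical potential and every temperature below the critical one, we show that the translation-invariant minimizers are exactly the isotropic states of Balian and Werthamer. Near the critical temperature these are the only minimizers among all periodic states. At weak coupling we prove the latter statement down to zero temperature, for general radial interactions whose dominant channel is the $p$-wave.
\end{abstract}

\maketitle

\section{Introduction}

In 1961 Anderson and Morel \cite{AM} extended the theory of Bardeen, Cooper and Schrieffer (BCS) \cite{BCS} to pairs with non-zero angular momentum, and they found anisotropic energy gaps. Two years later Balian and Werthamer (BW) \cite{BW} observed that for $p$-wave pairs, which are spin triplets, the three orbital components can be matched with the three spin components in such a way that the gap is \emph{isotropic}. Their state was later identified with the B phase of superfluid $^3$He, see \cite{L}, and it has become the standard example of a three-dimensional topological superfluid \cite{V}.

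Balian and Werthamer showed that their state has the lowest free energy under two simplifications: the interaction acts in the $p$-wave channel only, and only particles with opposite momenta are paired. A pair potential, however, acts in all partial waves, and the BCS functional is not convex. It is therefore not clear whether the free energy can be lowered by mixing partial waves, by mixing singlets with triplets, or by modulating the condensate in space. The mathematical theory of the BCS functional with local potentials, reviewed in \cite{HS2}, does not answer this question, since it assumes from the outset that the pairs are singlets.

In this paper we drop that assumption. We consider the BCS functional on all periodic states of spin-$\frac12$ fermions in $\R^3$, with arbitrary period lattice. The BW states are the translation-invariant states whose pair wave function is, in momentum space,
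\begin{equation}\label{eq:intro}
\alpha(p) = e^{i\theta}\, a(|p|) \left( R\,\frac{p}{|p|} \right)\cdot\sigma\; i\sigma_2 \,,
\qquad \theta\in\R\,,\quad R\in SO(3)\,,
\end{equation}
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices.

Our first result (Theorem \ref{main1}) concerns ferromagnetic exchange interactions, which model the mechanism held responsible for pairing in $^3$He. It involves no small parameter. At every coupling, every chemical potential and every temperature $T$ below the critical temperature $T_c$, the translation-invariant minimizers are exactly the states \eqref{eq:intro}, with a unique positive profile $a$. Moreover, no periodic state has lower free energy if $T$ is close to $T_c$, and the normal state is the only periodic minimizer if $T\geq T_c$.

Our second result (Theorem \ref{main2}) concerns general radial potentials, of either sign, at weak coupling. If the $p$-wave is the most attractive channel on the Fermi sphere, then the BW states are the only minimizers among all periodic states on the whole interval $0\leq T<T_c$.

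\section{Description of the model and main results}

\subsection{The BCS model with spin}

The interaction is given by two potentials $\Vs$ and $\Vt$, which act on pairs with total spin $0$ and $1$, respectively. The case $\Vs=\Vt$ is that of a spin-independent interaction.

\begin{assumption}\label{ass1}
The functions $\Vs$ and $\Vt$ are real and radial, and $(1+x^2)\Vs$ and $(1+x^2)\Vt$ belong to $L^1(\R^3)\cap L^2(\R^3)$.
\end{assumption}

An \emph{admissible} state is an operator
$$
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\overline\gamma\end{pmatrix},
\qquad 0\leq\Gamma\leq1\,,\qquad \alpha^*=-\overline\alpha\,,
$$
on $L^2(\R^3;\C^2)\oplus L^2(\R^3;\C^2)$ that commutes with the translations by some lattice $\mathcal L$ of rank three and satisfies $\Tr(1-\nabla^2)\gamma<\infty$. The bar denotes complex conjugation and $\Tr$ is the trace per unit volume. The lattice may depend on $\Gamma$; we write $\mathcal C$ for a unit cell.

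The kernel $\alpha(x,y)$ is a $2\times2$ matrix with $\alpha(x,y)^\top=-\alpha(y,x)$. Its antisymmetric part $\alpha_{\rm s}$ is the singlet component and its symmetric part $\alpha_{\rm t}$ is the triplet component. For $\mu\in\R$ and $T\geq0$ the BCS functional is
\begin{equation}\label{eq:bcs}
\F_T(\Gamma)=\Tr(-\nabla^2-\mu)\gamma-TS(\Gamma)+\mathcal I(\alpha)\,,
\end{equation}
where
$$
\mathcal I(\alpha)=\frac1{|\mathcal C|}\iint_{\mathcal C\times\R^3}\left(\Vs(x-y)|\alpha_{\rm s}(x,y)|^2+\Vt(x-y)|\alpha_{\rm t}(x,y)|^2\right)dx\,dy
$$
and
$$
S(\Gamma)=\tfrac12\Tr\eta(\Gamma)\,,\qquad \eta(z)=-z\ln z-(1-z)\ln(1-z)\,.
$$
Here $|\cdot|$ is the Hilbert--Schmidt norm of a matrix. We refer to \cite{HS2} for the heuristic derivation of \eqref{eq:bcs} from quantum mechanics.

Let $\xi(p)=p^2-\mu$ and $\omega=p/|p|$. By a \emph{gap function} we mean a bounded, real, radial function $\Delta$ with $\int\Delta^2(1+p^2)^{-1}dp<\infty$. For such a function we put
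$$
E=\sqrt{\xi^2+\Delta^2}\,,\qquad K_T^\Delta=\frac{E}{\tanh(E/2T)}\,,
$$
with $K_0^\Delta=E$, and
\begin{equation}\label{eq:ga}
g_\Delta=\frac12-\frac{\xi}{2K_T^\Delta}\,,\qquad a_\Delta=\frac{\Delta}{2K_T^\Delta}\,.
\end{equation}
The \emph{BW state} $\Gamma_\Delta^{\theta,R}$ is the translation-invariant admissible state in which $\gamma$ is the Fourier multiplier $g_\Delta$ and $\alpha$ is the Fourier multiplier \eqref{eq:intro} with $a=a_\Delta$. Its quasi-particle energy is $E$. For $\Delta\equiv0$ we obtain the \emph{normal state} $\Gamma_0$.

Let $V$ be the operator in $L^2(\R^3)$ that multiplies even functions by $\Vs$ and odd functions by $\Vt$. Let $\Hs_1\subset L^2(\R^3)$ be the subspace of angular momentum one. We define
\begin{equation}\label{eq:tc}
T_c=\inf\left\{T\geq0:\ K_T^0+V\geq0\ \text{on}\ \Hs_1\right\}.
\end{equation}
We shall often use the elementary bounds
\begin{equation}\label{eq:kbounds}
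\max\{E,2T\}\leq K_T^\Delta\leq E+2T\,,\qquad 0\leq\partial_TK_T^\Delta\leq2\,.
\end{equation}
They show that $T_c$ is finite and that $K_T^0+V\geq0$ on $\Hs_1$ if and only if $T\geq T_c$.

\subsection{Ferromagnetic interactions of arbitrary strength}

\begin{assumption}\label{ass2}
We have $\Vs\geq0$, and $-\widehat{\Vt}(p)$ is a strictly decreasing function of $|p|$.
\end{assumption}

An exchange interaction $-J(x-y)\,\sigma\cdot\sigma'$ between two spins corresponds to $\Vs=3J$ and $\Vt=-J$. Assumptions \ref{ass1} and \ref{ass2} hold, for instance, if $J$ is a positive Yukawa or Gaussian function of any strength and range.

\begin{theorem}\label{main1}
Under Assumptions \ref{ass1} and \ref{ass2} the following holds for every $\mu\in\R$.
\begin{enumerate}[(a)]
\item If $T\geq T_c$, then $\Gamma_0$ is the unique minimizer of $\F_T$ among all admissible states.
\item If $0\leq T<T_c$, there is a continuous gap function $\Delta_T$, with $\Delta_T(0)=0$ and $\Delta_T(p)>0$ for $p\neq0$, such that the minimizers of $\F_T$ among translation-invariant admissible states are exactly the states $\Gamma_{\Delta_T}^{\theta,R}$ with $\theta\in\R$ and $R\in SO(3)$.
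\item If $T_c>0$, then $\|\Delta_T\|_\infty\to0$ as $T\uparrow T_c$. Moreover, there is a $T_0<T_c$ such that for $T_0<T<T_c$ the states $\Gamma_{\Delta_T}^{\theta,R}$ are exactly the minimizers among all admissible states.
\end{enumerate}
\end{theorem}

\begin{remarks*}
\begin{enumerate}[(1)]
\item The minimizers in (b) form a single orbit, isomorphic to $U(1)\times SO(3)$, under gauge transformations and spin rotations. They contain no singlet component and no partial wave other than $\ell=1$.
\item One has $T_c>0$ whenever $\mu>0$; see the remarks after Theorem \ref{main2}. For $\mu\leq0$, by \eqref{eq:tc}, one has $T_c>0$ if and only if $-\nabla^2+\Vt$ has a $p$-wave bound state below $\mu$. Thus (b) covers the whole range from overlapping Cooper pairs to tightly bound molecules.
\item Since $\Delta_T$ vanishes only at the origin, $\inf E>0$ if and only if $\mu\neq0$. The map $p\mapsto(\xi,\Delta_T\,\omega)/E$ from $\R^3\cup\{\infty\}$ to $\Sph^3$ has degree $\pm1$ for $\mu>0$. For $\mu<0$ it has degree $0$, since it omits the point $(-1,0)$. Hence the topological transition at $\mu=0$, which is found in \cite{RG,V} for a prescribed form of the gap function, takes place for the actual translation-invariant minimizers.
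\item We do not know whether (c) holds with $T_0=0$ at every coupling. The next theorem shows that it does at weak coupling if $\mu>0$.
\item The A phase of $^3$He is attributed to the feedback of the condensate on the interaction \cite{AB}. This effect is not contained in \eqref{eq:bcs}, and Theorem \ref{main1} shows that a large coupling constant does not reproduce it.
\end{enumerate}
\end{remarks*}

\subsection{General interactions at weak coupling}

Let $\mu=\kF^2$ with $\kF>0$. The strength of the interaction in the $\ell$-th partial wave on the Fermi sphere is
$$
e_\ell=\frac1{2\pi^2}\int_{\R^3}V_\#(x)\,j_\ell(\kF|x|)^2\,dx\,,
$$
where $j_\ell$ is the spherical Bessel function, $V_\#=\Vs$ for even $\ell$, and $V_\#=\Vt$ for odd $\ell$. Note that $e_\ell\to0$ as $\ell\to\infty$.

\begin{assumption}\label{ass3}
We have $\mu>0$, $e_1<0$, and $e_1<e_\ell$ for all $\ell\neq1$.
\end{assumption}

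\begin{theorem}\label{main2}
Under Assumptions \ref{ass1} and \ref{ass3} there is a $\lambda_0>0$ such that the following holds for the potentials $\lambda\Vs$, $\lambda\Vt$ with $0<\lambda<\lambda_0$. We have $T_c>0$, and for $T\geq T_c$ the normal state is the unique minimizer of $\F_T$. For every $0\leq T<T_c$ there is a continuous gap function $\Delta_T$, non-zero on the Fermi sphere, such that the minimizers of $\F_T$ among all admissible states are exactly the states $\Gamma_{\Delta_T}^{\theta,R}$ with $\theta\in\R$ and $R\in SO(3)$.
\end{theorem}

\begin{remarks*}
\begin{enumerate}[(1)]
\item The number $\lambda_0$ depends neither on $T$ nor on the period lattice. The other partial waves may be attractive.
\item The inequality $e_1<0$ implies $T_c>0$ at every coupling. This is essentially contained in \cite{FHNS}, and it follows from Lemma \ref{lem:bs} below.
\item Assumption \ref{ass2} implies Assumption \ref{ass3} for every $\mu>0$. Indeed, $e_\ell\geq0$ for even $\ell$. For odd $\ell$, let $W(t)$ be the value of $-(2\pi)^{-3/2}\widehat{\Vt}$ at $|p|=\kF\sqrt{2-2t}$, which is strictly increasing in $t$. The Funk--Hecke formula and Legendre's equation give
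$$
e_\ell=-2\pi\int_{-1}^1W P_\ell\,dt=-2\pi\int_{-1}^1\frac{(1-t^2)P_\ell'(t)}{\ell(\ell+1)}\,dW(t)\,.
$$
On $(-1,1)$ the quotient $P_\ell'/(\ell(\ell+1))$ equals $\frac12$ for $\ell=1$ and is less than $\frac12$ for $\ell>1$.
\item Spin-independent examples are given by attractive potentials concentrated near $\kF|x|=2.2$. There $j_0^2\approx0.135$ and $j_1^2\approx0.189$, and $\sum_\ell(2\ell+1)j_\ell^2=1$ gives $j_\ell^2<0.07$ for $\ell\geq2$.
\end{enumerate}
\end{remarks*}

Theorem \ref{main1} is proved in Sections \ref{sec:ti} and \ref{sec:per}, and Theorem \ref{main2} in Section \ref{sec:weak}.

\subsubsection*{Notation}
The Fourier transform $f\mapsto\widehat f$ is unitary, and we identify a function of $p$ with the corresponding Fourier multiplier. Operator inequalities are meant in the sense of quadratic forms on $H^1(\R^3)$. The letters $c$ and $C$ denote positive constants whose values may change from line to line.

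\subsection{Connection to earlier work}

For singlet pairing, the existence of translation-invariant minimizers and a linear criterion like \eqref{eq:tc} are due to Hainzl, Hamza, Seiringer and Solovej \cite{HHSS}. Frank, Hainzl, Seiringer and Solovej \cite{FHSS1,FHSS2} bounded the free energy of periodic states from below by means of a relative entropy inequality involving $K_T^\Delta$. They used it, among other things, to exclude pairing above the critical temperature. Our Lemma \ref{lem:key} is a version of this bound. It implies that singlet minimizers are translation-invariant when $\widehat V\leq0$, see \cite{HS2}.

The closest work to ours is that of Deuchert, Geisinger, Hainzl and Loss \cite{DGHL}. They minimize in one angular momentum sector and then verify that $K_T^\Delta+V\geq0$, and we follow this strategy. They obtain translation invariance in an interval below $T_c$, in two dimensions and, for $s$-wave pairing, in three dimensions. They also show that for singlets the strategy requires $|\widehat\alpha|$ to be radial, which excludes $\ell\neq0$ in three dimensions. For singlets with $\ell\neq0$, Frank and Lemm \cite{FL} reduce the problem near $T_c$ to a Ginzburg--Landau functional. Feldman, Kn\"orrer and Trubowitz \cite{FKT} showed that there are no isotropic unitary solutions of the gap equation with $\ell>1$ in three dimensions, so the case $\ell=1$ treated here is special.

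On the physics side, the persistence of the BW state under a subdominant attractive channel is expected in weak-coupling theory \cite{S}. Resonant $p$-wave pairing of spin-polarized fermions is analyzed in \cite{GR} in a two-channel model. We are not aware of an earlier proof that the BW state is a minimizer for a local potential, at any coupling.

The main new difficulty comes from pairs with total momentum $Q\neq0$. In \cite{HS2,DGHL} they are excluded by shifting $K_T^\Delta+V$ by $\pm Q/2$ in momentum space. This requires positivity on all of $L^2(\R^3)$, because the shift does not preserve parity. For the interactions of Assumption \ref{ass2} that positivity is false, since $K_T^\Delta+\Vt$ takes negative values on even functions. We get around this by a rearrangement in Section \ref{sec:per} and by a localization formula in Section \ref{sec:weak}.

\section{Preliminaries}

In this section we only use Assumption \ref{ass1}. It implies that $V$ is relatively form compact with respect to $-\nabla^2$.

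\subsection{Traces and total momentum}

In the Bloch--Floquet decomposition, each fiber of a periodic operator $A$ is a matrix with entries $A(p,q)$, where $p$ and $q$ run through a coset of the dual lattice $\mathcal L^*$. For $A\geq0$ and a Fourier multiplier $K\geq0$ we have
\begin{equation}\label{eq:trace}
\Tr KA=\int_{\R^3}K(p)\tr A(p,p)\,\frac{dp}{(2\pi)^3}\,,
\end{equation}
where $\tr$ is the trace over the internal indices.

Let $\Gamma$ be admissible. Since $\alpha\alpha^*\leq\gamma$, we can expand
$$
\alpha(x,y)=\sum_{Q\in\mathcal L^*}e^{iQ\cdot(x+y)/2}\Big(f_{Q,0}(x-y)+\sum_{j=1}^3f_{Q,j}(x-y)\,\sigma_j\Big)i\sigma_2
$$
with $f_{Q,j}\in H^1(\R^3)$. The matrix $i\sigma_2$ is antisymmetric and the matrices $\sigma_j\,i\sigma_2$ are symmetric. Hence $f_{Q,0}$ is even and $f_{Q,1},f_{Q,2},f_{Q,3}$ are odd. For $K=K_T^\Delta$ let
$$
M_Q(p)=\tfrac12\left(K(p+Q/2)+K(p-Q/2)\right).
$$
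We write $M_Q^0$ when $\Delta\equiv0$. Since each $|\widehat f_{Q,j}|^2$ is even, Parseval's identity gives
\begin{equation}\label{eq:q}
q_K(\alpha):=\Tr K\alpha\alpha^*+\mathcal I(\alpha)=2\sum_{Q\in\mathcal L^*}\sum_{j=0}^3\langle f_{Q,j},(M_Q+V)f_{Q,j}\rangle\,.
\end{equation}

By a \emph{profile} we mean a real radial function $a$ with $\int(1+p^2)a^2\,dp<\infty$. To a profile we associate the functions $\phi_j^a\in\Hs_1$ and the real radial function $D_a$ defined by
\begin{equation}\label{eq:phi}
\widehat{\phi_j^a}=a\,\omega_j\,,\qquad D_a\,\omega_j=-2\,\widehat{V\phi_j^a}\,,\qquad j=1,2,3\,.
\end{equation}
Since $V\phi_j^a\in L^1(\R^3)$, the function $D_a$ is bounded and continuous, and it vanishes at the origin. We also put $v(a)=\sum_j\langle\phi_j^a,V\phi_j^a\rangle$. If $\alpha$ is given by \eqref{eq:intro}, then
\begin{equation}\label{eq:qbw}
q_K(\alpha)=\frac2{(2\pi)^3}\sum_{j=1}^3\langle\phi_j^a,(K+V)\phi_j^a\rangle=\frac2{(2\pi)^3}\Big(\int Ka^2\,dp+v(a)\Big).
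\end{equation}

\subsection{Key inequality}

The following bound is a form of the relative entropy estimate of \cite[Sec.~5]{FHSS1} and \cite[Sec.~3]{FHSS2}. We give a direct proof, which includes $T=0$ and the case of equality.

\begin{lemma}\label{lem:key}
Let $T\geq0$, let $\Delta$ be a gap function and put $K=K_T^\Delta$. Let $\Gamma_\Delta$ be any of the states $\Gamma_\Delta^{\theta,R}$, with off-diagonal entry $\alpha_\Delta$. Then, for every admissible $\Gamma$,
\begin{equation}\label{eq:key}
\F_T(\Gamma)-\F_T(\Gamma_\Delta)\geq\Tr K(\gamma-g_\Delta)^2+q_K(\alpha)-q_K(\alpha_\Delta)\,,
\end{equation}
with equality if and only if $\Gamma(1-\Gamma)=\Gamma_\Delta(1-\Gamma_\Delta)$.
\end{lemma}

\begin{proof}
Let $Y=\Gamma(1-\Gamma)$. Its diagonal blocks are $\gamma-\gamma^2-\alpha\alpha^*$ and the complex conjugate of this operator. Hence $\frac12\Tr KY=\Tr K(\gamma-\gamma^2-\alpha\alpha^*)$. Since $\xi-K=-2Kg_\Delta$, we obtain
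\begin{equation}\label{eq:identity}
\F_T(\Gamma)=G(\Gamma)+\Tr K(\gamma-g_\Delta)^2-\Tr Kg_\Delta^2+q_K(\alpha)
\end{equation}
with $G(\Gamma)=\frac12\Tr KY-TS(\Gamma)$. It remains to minimize $G$.

Define $\ent$ on $[0,\frac14]$ by $\ent(z(1-z))=\eta(z)$. Then $\ent'(\frac14-x^2)=x^{-1}\artanh(2x)$, so $\ent$ is increasing and strictly concave. For almost every $p$, the function $y\mapsto K(p)y-T\ent(y)$ attains its minimum on $[0,\frac14]$ only at
$$
y_\Delta(p)=\frac14-\frac{E(p)^2}{4K(p)^2}=g_\Delta(1-g_\Delta)-a_\Delta^2\,.
$$
By \eqref{eq:trace} and Jensen's inequality in each fiber,
\begin{align*}
G(\Gamma)&\geq\frac12\int\sum_{i=1}^4\Big(KY_{ii}(p,p)-T\ent\big(Y_{ii}(p,p)\big)\Big)\frac{dp}{(2\pi)^3}\\
&\geq2\int\big(Ky_\Delta-T\ent(y_\Delta)\big)\frac{dp}{(2\pi)^3}\,.
\end{align*}
The last expression equals $G(\Gamma_\Delta)$, because $\omega\cdot\sigma$ is unitary and therefore $\Gamma_\Delta(1-\Gamma_\Delta)=y_\Delta$. This proves \eqref{eq:key}.

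If $T>0$, equality requires that every basis vector of almost every fiber is an eigenvector of $Y$ with eigenvalue $y_\Delta(p)$, that is, $Y=y_\Delta$. If $T=0$, it requires $\Tr KY=0$, that is, $Y=0=y_\Delta$.
\end{proof}

\subsection{A criterion for minimality}

\begin{proposition}\label{criterion}
Let $T\geq0$.
\begin{enumerate}[(a)]
\item If $M_Q^0+V\geq0$ for all $Q\in\R^3$, then $\Gamma_0$ is the unique minimizer of $\F_T$.
\item Let $\Delta\not\equiv0$ be a gap function, $K=K_T^\Delta$ and $a=a_\Delta$. Assume that $K+V\geq0$ and that the kernel of $K+V$ is spanned by $\phi_1^a,\phi_2^a,\phi_3^a$. Then the translation-invariant minimizers of $\F_T$ are exactly the states $\Gamma_\Delta^{\theta,R}$.
\item If, in addition, $\langle f,(M_Q+V)f\rangle>0$ for all $Q\neq0$ and all $0\neq f\in H^1(\R^3)$, then these states are exactly the minimizers among all admissible states.
\end{enumerate}
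\end{proposition}

\begin{proof}
In each case $q_K(\alpha_\Delta)=0$ by \eqref{eq:qbw}, and $q_K(\alpha)\geq0$ for all competitors by \eqref{eq:q}. By Lemma \ref{lem:key}, the states in question are minimizers. Moreover, every minimizer satisfies $\gamma=g_\Delta$, $q_K(\alpha)=0$ and $\Gamma(1-\Gamma)=y_\Delta$. The first and the last of these identities give
\begin{equation}\label{eq:unitary}
\alpha\alpha^*=a_\Delta^2\,.
\end{equation}
This proves (a).

In cases (b) and (c), the identity $q_K(\alpha)=0$ forces $\alpha$ to be a Fourier multiplier of the form $a\sum_k\omega_kB_k\,i\sigma_2$ with constant traceless matrices $B_k$. By \eqref{eq:unitary}, $\sum_k\omega_kB_k$ is unitary for all $\omega\in\Sph^2$, so
$$
B_kB_l^*+B_lB_k^*=2\delta_{kl}\,.
$$
Being traceless and unitary, each $B_k$ has the form $e^{i\theta_k}n_k\cdot\sigma$ with a real unit vector $n_k$. For $k\neq l$ the relation above becomes
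$$
\cos(\theta_k-\theta_l)\,n_k\cdot n_l=0\,,\qquad\sin(\theta_k-\theta_l)\,n_k\times n_l=0\,.
$$
Thus either $n_k\perp n_l$ and $\theta_k-\theta_l\equiv0$, or $n_k\parallel n_l$ and $\theta_k-\theta_l\equiv\pi/2$, modulo $\pi$.

Suppose the second alternative held for the pair $(1,2)$, say. Then $n_3$ would be orthogonal to both $n_1$ and $n_2$, or parallel to both. In either case $\theta_3-\theta_1\equiv\theta_3-\theta_2$, a contradiction. Hence the $n_k$ are orthonormal and the phases agree modulo $\pi$. Absorbing signs into the $n_k$ and into the common phase, we obtain \eqref{eq:intro} with $R\in SO(3)$.
\end{proof}

\subsection{Existence of an isotropic solution}

The argument is an adaptation of the one in \cite{HHSS}.

\begin{proposition}\label{existence}
Assume that $T_c>0$.
\begin{enumerate}[(a)]
\item For $0\leq T<T_c$ there is a gap function $\Delta\not\equiv0$ such that $a=a_\Delta$ satisfies $D_a=\Delta$, that is, $(K_T^\Delta+V)\phi_j^a=0$ for all $j$. The $H^1$ norms of the $\phi_j^a$ are bounded uniformly in $T$.
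\item There is a profile $a\not\equiv0$ with $(K_{T_c}^0+V)\phi_j^a=0$ for all $j$.
\end{enumerate}
If $v(|b|)\leq v(b)$ for all profiles $b$, then one can take $a\geq0$ in both cases.
\end{proposition}

\begin{proof}
(a) Consider states in which $\gamma$ is a radial multiplier $g$ and $\alpha$ is given by \eqref{eq:intro} with a profile $a$. Such a state is admissible if $a^2\leq g(1-g)$ and $\int(1+p^2)g<\infty$. Its free energy is $2(2\pi)^{-3}$ times
$$
\mathcal E(g,a)=\int\Big(\xi g-T\ent\big(g(1-g)-a^2\big)\Big)dp+v(a)\,.
$$
The integrand is convex in $(g,a)$, since $\ent(g(1-g)-a^2)$ is the von Neumann entropy of $\left(\begin{smallmatrix}g&a\\a&1-g\end{smallmatrix}\right)$. This entropy is at most $\eta(g)$, so the integrand is bounded from below by a fixed integrable function. Moreover, $v(a)\geq-\int(\frac14p^2+C)a^2$ and $a^2\leq g$. Therefore, uniformly in $T\leq T_c$,
$$
\mathcal E(g,a)\geq\frac12\int(1+p^2)g\,dp-C\,.
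$$
Along a subsequence of a minimizing sequence, $g$ converges weakly in $L^2$ and the $\phi_j^a$ converge weakly in $H^1$. The constraint is convex and closed. The integral in $\mathcal E$ is weakly lower semi-continuous by the lemmas of Mazur and Fatou, and $v$ is weakly continuous. Hence a minimizer $(g,a)$ exists. The uniform bound follows from $\mathcal E(g,a)\leq\mathcal E(0,0)=0$.

Put $\Delta=D_a$, so that $v(a+b)=v(a)-\int\Delta b+v(b)$. Moving from $(g,a)$ along the segment towards any competitor and using convexity, we see that $(g,a)$ also minimizes
$$
(g',a')\mapsto\int\Big(\xi g'-\Delta a'-T\ent\big(g'(1-g')-a'^2\big)\Big)dp\,.
$$
It therefore minimizes the integrand for almost every $p$. By the Gibbs variational principle for $2\times2$ matrices, $(g,a)$ is given by \eqref{eq:ga}. In particular, $\Delta$ is a gap function.

If $a\equiv0$, the minimizer is $\Gamma_0$, and we now exclude this. Since $T<T_c$, there is a profile $b$ with $\int K_T^0b^2+v(b)<0$. By density we may take $b$ bounded, with compact support disjoint from $\{\xi=0\}$. We apply \eqref{eq:key} with the gap function $\Delta'=2\epsilon K_T^0b$ and with $\Gamma=\Gamma_0$. By \eqref{eq:qbw},
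$$
\F_T(\Gamma_{\Delta'})-\F_T(\Gamma_0)\leq\frac{2\epsilon^2}{(2\pi)^3}\Big(\int K_T^0b^2+v(b)+o(1)\Big)\qquad\text{as}\ \epsilon\to0\,,
$$
which is negative for small $\epsilon$.

(b) By \eqref{eq:tc} and \eqref{eq:kbounds}, the bottom of the spectrum of $K_{T_c}^0+V$ on $\Hs_1$ is zero. The essential spectrum lies in $[2T_c,\infty)$, so zero is an eigenvalue.

In both cases $a$ solves a minimization problem, and under the last hypothesis $|a|$ solves it as well.
\end{proof}

\section{Proof of Theorem \ref{main1}. Translation-invariant states}\label{sec:ti}

In this section and the next we work under Assumptions \ref{ass1} and \ref{ass2}. The function $w=-(2\pi)^{-3/2}\widehat{\Vt}$ is positive and belongs to $L^2(\R^3)$.

For a unit vector $n$, let $p^n$ be the reflection of $p$ in the plane $n^\perp$, let $H_n=\{p:p\cdot n>0\}$, and let $L^2_n$ be the space of functions that are odd under this reflection. For $f\in L_n^2\cap H^1$ we have
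\begin{equation}\label{eq:half}
\langle f,\Vt f\rangle=-2\iint_{H_n\times H_n}w_n(p,q)\,\overline{\widehat f(p)}\,\widehat f(q)\,dp\,dq\,,
\end{equation}
where
$$
w_n(p,q)=w(p-q)-w(p-q^n)>0\qquad\text{for}\ p,q\in H_n\,.
$$
The integral converges absolutely by Young's inequality, since $\widehat f\in L^{4/3}$. We conclude that replacing $\widehat f$ by $|\widehat f|\sgn(p\cdot n)$ does not increase $\langle f,\Vt f\rangle$. We refer to this as \emph{taking the modulus}. In particular $v(|b|)\leq v(b)$, so we may choose $a\geq0$ in Proposition \ref{existence}.

\begin{lemma}\label{lem:pf}
Let $K=K_T^\Delta$ for some gap function $\Delta$. Let $a\geq0$ be a non-zero profile such that $\phi_j=\phi_j^a$ satisfies $(K+V)\phi_j=0$ for all $j$. Then $D_a(p)>0$ for $p\neq0$. For every $n$ one has $K+\Vt\geq0$ on $L_n^2$, with kernel spanned by $\sum_jn_j\phi_j$. Finally, $K+V\geq0$ on $L^2(\R^3)$, with kernel spanned by $\phi_1,\phi_2,\phi_3$.
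\end{lemma}

\begin{proof}
Let $u=a\,\omega\cdot n$. On $H_n$ the equation reads
$$
\tfrac12D_a\,\omega\cdot n=Ku=\int_{H_n}w_n(\cdot,q)u(q)\,dq>0\,.
$$
Thus $D_a>0$ away from the origin, and $u>0$ almost everywhere on $H_n$. Inserting this equation into \eqref{eq:half} gives the ground state representation (compare \cite{FS})
$$
\langle f,(K+\Vt)f\rangle=\iint_{H_n\times H_n}w_n(p,q)\,u(p)u(q)\left|\frac{\widehat f(p)}{u(p)}-\frac{\widehat f(q)}{u(q)}\right|^2dp\,dq
$$
for $f\in L_n^2\cap H^1$. This proves the claim about $L_n^2$.

The operator $K+V$ commutes with the three coordinate reflections, so it suffices to consider functions with a definite parity under each of them. If such a function is odd under $x\mapsto-x$, it is odd under at least one reflection, and the previous claim applies. If it is even and non-zero, its energy is strictly positive, since $\Vs\geq0$ and $K>0$ almost everywhere.
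\end{proof}

Part (b) of Theorem \ref{main1} now follows from Proposition \ref{existence}(a), Lemma \ref{lem:pf} and Proposition \ref{criterion}(b). From now on $\Delta_T$ denotes the gap function obtained in this way. For the normal phase we need the following fact.

\begin{lemma}\label{lem:normal}
If $T\geq T_c$, then $K_T^0+\Vt\geq0$ on $L_n^2$ for every $n$.
\end{lemma}

\begin{proof}
Otherwise the bottom of the spectrum on $L_n^2$ is a negative eigenvalue, because the essential spectrum is non-negative. Taking the modulus, we obtain an eigenfunction $f$ with $\widehat f\geq0$ on $H_n$. Then $\int\widehat f(p)\,(p\cdot n)\,e^{-p^2}dp>0$, so the projection of $f$ onto $\Hs_1$ is non-zero. This projection is an eigenfunction with the same negative eigenvalue, contradicting $T\geq T_c$.
\end{proof}

\section{Proof of Theorem \ref{main1}. Periodic states}\label{sec:per}

By rotation invariance we may assume that $Q$ points in the direction of the third axis. We write $L_1^2$ for the functions that are odd in $x_1$. This space is invariant under multiplication by $e^{\pm iQ\cdot x/2}$, and
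\begin{equation}\label{eq:shift}
M_Q+\Vt=\frac12\sum_\pm e^{\mp iQ\cdot x/2}\,(K+\Vt)\,e^{\pm iQ\cdot x/2}\,.
\end{equation}
Hence the results of the previous section give $M_Q+\Vt\geq0$ on $L_1^2$. They say nothing about functions that are odd only in the direction of $Q$. These are handled by the next lemma.

\subsection{A rearrangement}

We use the two-point rearrangement, or polarization, of \cite{BT}.

\begin{lemma}\label{lem:pol}
Let $N(p)$ be bounded from below, with $N(p)-p^2$ bounded. Assume that $N$ depends only on $|p|$ and $|p_3|$ and is non-decreasing in $|p_3|$ for fixed $|p|$. Then
$$
\inf\spec_{L^2_{\rm odd}}(N+\Vt)\geq\inf\spec_{L_1^2}(N+\Vt)\,.
$$
\end{lemma}

\begin{proof}
The operator commutes with the coordinate reflections and with rotations about the third axis. It therefore suffices to consider $f\in H^1$ that is even in $x_1$ and $x_2$ and odd in $x_3$. Taking the modulus, we may assume that $\widehat f\geq0$ for $p_3>0$. Let $p'=(p_3,p_2,p_1)$ and define $F\in L_1^2$ by
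$$
\widehat F(p)=\sgn(p_1)\times\begin{cases}\max\{|\widehat f(p)|,|\widehat f(p')|\}&\text{if}\ |p_1|>|p_3|\,,\\ \min\{|\widehat f(p)|,|\widehat f(p')|\}&\text{if}\ |p_1|<|p_3|\,.\end{cases}
$$
Then $F$ has the same $L^2$ and $H^1$ norms as $f$. Since $N(p)\leq N(p')$ for $|p_1|>|p_3|$, we also have $\langle F,NF\rangle\leq\langle f,Nf\rangle$. It remains to show that $\langle F,\Vt F\rangle\leq\langle f,\Vt f\rangle$.

The polarization of a real function $h(p)$ in the direction $n$ is the function equal to $\max\{h(p),h(p^n)\}$ on $H_n$ and to $\min\{h(p),h(p^n)\}$ on the complement. It is obtained by keeping the part of $h$ that is even under the reflection and taking the modulus of the odd part. The operator $\Vt$ does not couple these two parts. Hence polarization does not increase the expectation value of $\Vt$.

We start from $h(p)=\widehat f(p')$, which has the same expectation value of $\Vt$ as $\widehat f$ and has the sign of $p_1$. We first polarize with respect to $\{p_1>p_3\}$. This turns $h$ into $\widehat F$ in the two quadrants where $p_1p_3>0$. The other two quadrants are exchanged by the reflection, and $h$ is unchanged there because of its sign. We then polarize with respect to $\{p_1>-p_3\}$. In the same way, this produces $\widehat F$ where $p_1p_3<0$ and changes nothing elsewhere. The result is $\widehat F$, which proves the claim.
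\end{proof}

The function $t\mapsto t/\tanh(t/2T)$ is convex, and so is its limit $|t|$ at $T=0$. Since
$$
\xi(p\pm Q/2)=p^2+Q^2/4-\mu\pm|Q|p_3\,,
$$
the multiplier $M_Q^0$ is non-decreasing in $|p_3|$ for fixed $|p|$. It also satisfies $|M_Q^0-p^2|\leq C(1+|p|)$ with a constant depending on $Q$, and in fact $M_Q^0-p^2$ is bounded, because $K_T^0-\xi$ is bounded and the terms $\pm|Q|p_3$ cancel. Thus Lemma \ref{lem:pol} applies to $N=M_Q^0$.

\begin{proof}[Proof of Theorem \ref{main1}(a)]
Let $T\geq T_c$. By Lemma \ref{lem:normal} and \eqref{eq:shift}, $M_Q^0+\Vt\geq0$ on $L_1^2$. By Lemma \ref{lem:pol} the same holds on odd functions. On even functions $M_Q^0+\Vs\geq0$ trivially. The claim follows from Proposition \ref{criterion}(a).
\end{proof}

\subsection{Temperatures close to $T_c$}

We assume now that $T_c>0$. The norm of $C^2$ is the supremum of all derivatives up to order two.

\begin{lemma}\label{lem:small}
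As $T\uparrow T_c$, we have $\Delta_T\,\omega_j\to0$ and $K_T^{\Delta_T}-K_T^0\to0$ in $C^2(\R^3)$.
\end{lemma}

\begin{proof}
Consider a sequence $T\uparrow T_c$. By Proposition \ref{existence}, along a subsequence the corresponding functions $\phi_j$ converge weakly in $H^1$ to $\phi_j^a$ for some profile $a$. By Rellich's theorem and Assumption \ref{ass1}, $(1+x^2)\Vt\phi_j$ converges in $L^1$. Hence, by \eqref{eq:phi}, $\Delta_T\,\omega_j\to\Delta\,\omega_j$ in $C^2$, where $\Delta=D_a$. In the limit, $a=\Delta/(2K_{T_c}^\Delta)$ and $(K_{T_c}^\Delta+V)\phi_j^a=0$. Since $K_{T_c}^0+V\geq0$ on $\Hs_1$, this gives
$$
\int\left(K_{T_c}^\Delta-K_{T_c}^0\right)a^2\,dp\leq0\,.
$$
The integrand is positive wherever $\Delta\neq0$, so $\Delta\equiv0$. This proves the first claim.

For the second claim, let $\Phi(y)=\sqrt y/\tanh(\sqrt y/2T)$. This function is smooth on $[0,\infty)$, and $|\Phi^{(k)}(y)|\leq C_k(1+y)^{1/2-k}$ uniformly for $T_c/2\leq T\leq T_c$. We have
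$$
K_T^{\Delta_T}-K_T^0=\Delta_T^2\int_0^1\Phi'(\xi^2+t\Delta_T^2)\,dt\,.
$$
The integral is bounded in $C^2$, and $\Delta_T^2=\sum_j(\Delta_T\,\omega_j)^2\to0$ in $C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(c)]
The first assertion is contained in Lemma \ref{lem:small}. Let $K=K_T^{\Delta_T}$. By Lemma \ref{lem:small} and \eqref{eq:kbounds}, $K-K_{T_c}^0\to0$ uniformly as $T\uparrow T_c$.

By Proposition \ref{existence}(b) and Lemma \ref{lem:pf}, zero is the lowest eigenvalue of $K_{T_c}^0+\Vt$ on $L_1^2$, and it is simple and isolated. Let $\psi_c$ be the normalized eigenfunction. By Lemma \ref{lem:pf}, zero is also the lowest eigenvalue of $K+\Vt$ on $L_1^2$, with eigenfunction $\psi=\phi_1/\|\phi_1\|$. By perturbation theory, $\psi\to\psi_c$ in $L^2$ up to a phase, and
$$
K+\Vt\geq\delta\left(1-|\psi\rangle\langle\psi|\right)\qquad\text{on}\ L_1^2
$$
with a fixed $\delta>0$ for $T$ close to $T_c$.

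We insert this into \eqref{eq:shift}. The sum of the projections onto two unit vectors $\psi_\pm$ has norm $1+|\langle\psi_+,\psi_-\rangle|$, and $|\psi|^2$ is even. Therefore, on $L_1^2$,
\begin{equation}\label{eq:transverse}
M_Q+\Vt\geq\frac\delta2\left(1-\left|\int|\psi|^2\cos(Q\cdot x)\,dx\right|\right)\geq c_0\min\{1,Q^2\}\,,
\end{equation}
where $c_0>0$ is independent of $Q$ and of $T$ close to $T_c$. To see the last inequality, fix $\rho$ with $\int_{|x|<\rho}x_3^2|\psi_c|^2>0$. If $|Q|\leq1/\rho$, we use that $1\pm\cos(Q\cdot x)\geq Q^2x_3^2/3$ for $|x|<\rho$. If $|Q|\geq1/\rho$, we use that $|\int|\psi_c|^2\cos(Q\cdot x)|$ is bounded away from $1$, by continuity and the Riemann--Lebesgue lemma. Both bounds persist for $\psi$, since $|\psi|^2\to|\psi_c|^2$ in $L^1$.

We do not know that $M_Q$ is monotone in $|p_3|$, so we compare it with
$$
N=M_Q^0+K-K_T^0\,.
$$
Since $K-K_T^0$ is radial and bounded, Lemma \ref{lem:pol} applies to $N$. The function $M_Q-N$ is half a second difference of $K-K_T^0$ with step $Q/2$. By Lemma \ref{lem:small},
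$$
|M_Q-N|\leq\epsilon_T\min\{1,Q^2\}\qquad\text{with}\ \epsilon_T\to0\ \text{as}\ T\uparrow T_c\,.
$$
Combining this with Lemma \ref{lem:pol} and \eqref{eq:transverse}, we find
$$
M_Q+\Vt\geq(c_0-2\epsilon_T)\min\{1,Q^2\}\qquad\text{on}\ L^2_{\rm odd}\,.
$$
On even functions $M_Q+\Vs\geq2T$. Thus Proposition \ref{criterion}(c) applies for $T$ close to $T_c$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:weak}

We now work under Assumptions \ref{ass1} and \ref{ass3}, with interaction $\lambda V$. All constants are independent of $\lambda$, $T$ and $Q$.

\subsection{Reduction to the Fermi sphere}

Let $U=|\Vs|+|\Vt|$. Then $V=U^{1/2}\mathcal SU^{1/2}$ with a self-adjoint $\mathcal S$ that commutes with rotations and has norm at most one. For $u\in L^2(\R^3)$, let $\Psi u$ be the Fourier transform of $U^{1/2}u$. By Assumption \ref{ass1},
\begin{equation}\label{eq:psi}
\|\Psi u\|_\infty+\|\nabla\Psi u\|_\infty+\|(1+p^2)^{-1/2}\Psi u\|_2\leq C\|u\|\,.
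\end{equation}
The bounds on the first and third terms remain true with $(1+x^2)U$ in place of $U$.

Let $\mathcal B=\{|p|<2\kF\}$, and let $M\geq0$ be a multiplier with $M\geq\xi$ outside $\mathcal B$. Duality and the Schwarz inequality then give
\begin{equation}\label{eq:crude}
\int(1+x^2)U|f|^2\,dx\leq C\left(1+\int_{\mathcal B}\frac{dp}M\right)\langle f,Mf\rangle\,.
\end{equation}

Define $\mathfrak F:L^2(\R^3)\to L^2(\Sph^2)$ by $(\mathfrak Fu)(\omega)=(\Psi u)(\kF\omega)$, and put $\mathcal V=\mathfrak F\mathcal S\mathfrak F^*$. Expanding plane waves in spherical harmonics, one sees that $\mathcal V$ acts on the harmonics of degree $\ell$ as multiplication by $e_\ell$. The next lemma is a variant of the decomposition used in \cite{FHNS,HS1}. We state it in momentum space.

\begin{lemma}\label{lem:bs}
Let $K\geq|\xi|$ be radial, with $m:=(4\pi)^{-1}\int_{\mathcal B}K^{-1}dp<\infty$. Let $\mathcal J:L^2(\Sph^2)\to L^2(\R^3)$ be the isometry $(\mathcal J\varphi)(p)=(mK(p))^{-1/2}1_{\mathcal B}(p)\varphi(\omega)$. Then $\mathcal K=K^{-1/2}VK^{-1/2}$ satisfies
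\begin{equation}\label{eq:bs}
\|\mathcal K-m\,\mathcal J\mathcal V\mathcal J^*\|\leq C(1+\sqrt m)\,,
\end{equation}
and $|\langle f,\mathcal Kf\rangle|\leq C\|f\|^2$ whenever $\mathcal J^*f=0$. The constants are independent of $K$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi},
\begin{align*}
\|K^{-1/2}\Psi u-\sqrt m\,\mathcal J\mathfrak Fu\|^2
&\leq C\|u\|^2\int_{\mathcal B}\frac{(|p|-\kF)^2}{|\xi|}\,dp+\int_{\mathcal B^c}\frac{|\Psi u|^2}{\xi}\,dp\\
&\leq C\|u\|^2\,.
\end{align*}
Both claims follow, since $\mathcal K=(K^{-1/2}\Psi)\,\mathcal S\,(K^{-1/2}\Psi)^*$.
\end{proof}

For $K=K_T^0$ we have $m\to\infty$ as $T\to0$. Since $e_1<0$, \eqref{eq:bs} shows that $1+\lambda\mathcal K$ has negative spectrum on $\Hs_1$ for small $T$. Hence $T_c>0$ for every $\lambda>0$.

\subsection{Pairs at rest}

Fix $0\leq T\leq T_c$. If $T<T_c$, let $\Delta$ and $a$ be as in Proposition \ref{existence}(a). If $T=T_c$, let $\Delta\equiv0$ and let $a$ be as in Proposition \ref{existence}(b). In both cases we put $K=K_T^\Delta$, $\phi_j=\phi_j^a$ and $D=2Ka$. Then
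$$
(K+\lambda V)\phi_j=0\,,\qquad D\,\omega_j=-2\lambda\widehat{V\phi_j}\,,
$$
and $D=\Delta$ if $T<T_c$. Let $\DF$ and $\kappa$ be the values of $D$ and $K$ on the Fermi sphere. We write $\mathcal N$ for the span of the $\phi_j$, and $\|f\|_K^2=\langle f,Kf\rangle$.

\begin{lemma}\label{lem:rest}
For all sufficiently small $\lambda$ the following holds.
\begin{enumerate}[(i)]
\item $c\leq\lambda m\leq C$.
\item $\langle f,(K+\lambda V)f\rangle\geq c\|f\|_K^2$ whenever $\langle\phi_j,Kf\rangle=0$ for $j=1,2,3$.
\item $\DF\neq0$, $|D|+|\nabla D|\leq C|\DF|$, and $\|\phi_j\|_K^2\leq C\DF^2/\lambda$.
\item $\kappa\leq Ce^{-c/\lambda}$ and $c(|\xi|+\kappa)\leq K\leq C(|\xi|+\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $u=U^{1/2}\phi_3$, so that $D\,\omega_3=-2\lambda\Psi\mathcal Su$. Note that $u\neq0$, since $a\not\equiv0$. As $D$ is radial, \eqref{eq:psi} gives
\begin{equation}\label{eq:dbound}
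\|D\|_\infty+\|\nabla D\|_\infty+\|(1+p^2)^{-1/2}D\|_2\leq C\lambda\|u\|\,.
\end{equation}
Next we write $\|u\|^2=\int\overline{\Psi u}\,D\,\omega_3\,(2K)^{-1}dp$. In $\mathcal B$ we use $|D|\leq|\DF|+C\lambda\|u\|\,\big||p|-\kF\big|$, and outside $\mathcal B$ we use the Schwarz inequality. This yields
$$
\|u\|\leq Cm|\DF|+C\lambda\|u\|\,,
$$
where the first term is absent if $\DF=0$. For small $\lambda$ we conclude that $\DF\neq0$ and
\begin{equation}\label{eq:ubound}
\|u\|\leq Cm|\DF|\,.
\end{equation}
Moreover $m<\infty$. This is clear if $T>0$, and for $T=0$ it follows from $K\geq|D|$ and $\DF\neq0$.

\emph{Step 2.} Consider $1+\lambda\mathcal K$ on the invariant subspace of functions of the form $b(|p|)\,\omega_3$. By Lemma \ref{lem:bs}, it is at least $1-C\lambda$ on a subspace of codimension one. It also has the zero mode $K^{1/2}\phi_3$. By the min-max principle, zero is its lowest eigenvalue, this eigenvalue is simple, and the rest of the spectrum lies above $1-C\lambda$.

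On the same subspace, the lowest eigenvalue of $1+\lambda m\,\mathcal J\mathcal V\mathcal J^*$ is $1+\lambda me_1$. By \eqref{eq:bs},
$$
|1+\lambda me_1|\leq C\big(\lambda+\sqrt\lambda\sqrt{\lambda m}\,\big)\,.
$$
Therefore $\lambda m|e_1|=1+O(\sqrt\lambda)$, which is (i).

Let $e'=\min\{0,\inf_{\ell\neq1}e_\ell\}$. By Assumption \ref{ass3}, and since $e_\ell\to0$, we have $|e'|<|e_1|$. On $\Hs_1^\perp$, \eqref{eq:bs} gives
$$
1+\lambda\mathcal K\geq1-|e'|/|e_1|-C\sqrt\lambda\geq c\,.
$$
Together with the bound on $\Hs_1$ this proves (ii).

\emph{Step 3.} By (i) and \eqref{eq:ubound}, $\lambda\|u\|\leq C|\DF|$. Hence \eqref{eq:dbound} gives the bounds on $D$ in (iii), as well as
$$
\|\phi_j\|_K^2\leq\int\frac{D^2}{4K}\,dp\leq C(1+m)\DF^2\leq C\DF^2/\lambda\,.
$$

\emph{Step 4.} By (iii), $|D|\geq|\DF|/2$ in a fixed shell around the Fermi sphere. Recall that either $\Delta=D$ or $\Delta\equiv0$. By \eqref{eq:kbounds}, the upper bound on $K$ in (iv) holds everywhere and the lower bound holds in this shell. Since $K\geq|\xi|\geq c$ outside the shell, we get $m\leq C\ln(2+1/\kappa)$. By (i), $\kappa\leq Ce^{-c/\lambda}$. In particular $\kappa\leq1$, so the lower bound on $K$ holds outside the shell too.
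\end{proof}

\subsection{Moving pairs}

\begin{lemma}\label{lem:moving}
For all sufficiently small $\lambda$, all $Q\neq0$ and all $0\neq f\in H^1(\R^3)$,
$$
\langle f,(M_Q+\lambda V)f\rangle>0\,.
$$
\end{lemma}

\begin{proof}
\emph{Step 1. Large $Q$.} Suppose that $|Q|\geq\lambda$, and put $\nu=\mu-Q^2/4$. Since $K\geq|\xi|$,
$$
M_Q(p)\geq\max\{|p^2-\nu|,|p\cdot Q|\}\geq|p^2-\nu|^{1/2}\,|p\cdot Q|^{1/2}\,.
$$
In polar coordinates this gives $\int_{\mathcal B}M_Q^{-1}\leq C|Q|^{-1/2}$, uniformly in $\nu$. By \eqref{eq:crude},
$$
\lambda|\langle f,Vf\rangle|\leq C\sqrt\lambda\,\langle f,M_Qf\rangle\,,
$$
and the claim follows.

\emph{Step 2. A localization formula.} Suppose now that $0<|Q|<\lambda$. We may assume that $f$ is even or odd, and we write $V_\#$ for the corresponding potential. Let
$$
\chi_+=\cos(Q\cdot x/2)\,,\qquad\chi_-=\sin(Q\cdot x/2)\,.
$$
Then $\langle f,M_Qf\rangle=\frac12\sum_\pm\|(\chi_+\pm i\chi_-)f\|_K^2=\|\chi_+f\|_K^2+\|\chi_-f\|_K^2$. Since $\chi_+f$ has the same parity as $f$, we obtain
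\begin{align}\label{eq:ims}
\langle f,(M_Q+\lambda V)f\rangle
&=\langle\chi_+f,(K+\lambda V)\chi_+f\rangle+\|\chi_-f\|_K^2\notag\\
&\quad+\lambda\int V_\#\,\chi_-^2|f|^2\,dx\,.
\end{align}
We have $\chi_-^2|f|^2\leq\frac14Q^2x^2(|\chi_+f|^2+|\chi_-f|^2)$. By \eqref{eq:crude} and Lemma \ref{lem:rest}(i), the last term in \eqref{eq:ims} is therefore at least $-CQ^2(\|\chi_+f\|_K^2+\|\chi_-f\|_K^2)$.

Decompose $\chi_+f=\phi+r$, where $\phi\in\mathcal N$ and $\langle\phi_j,Kr\rangle=0$ for all $j$, and put
$$
X=\|r\|_K^2+\|\chi_-f\|_K^2\,.
$$
Note that $X>0$, because $\chi_-\neq0$ almost everywhere. By Lemma \ref{lem:rest}(ii), and since $Q^2\leq\lambda^2$ is small,
\begin{equation}\label{eq:almost}
\langle f,(M_Q+\lambda V)f\rangle\geq cX-CQ^2\|\phi\|_K^2\,.
\end{equation}
To control the negative term we use the identity $\chi_-\phi=\chi_+(\chi_-f)-\chi_-r$. Together with $K\geq c\kappa$ it gives
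\begin{equation}\label{eq:x}
\kappa\|\chi_-\phi\|^2\leq CX\,.
\end{equation}

\emph{Step 3. The pairs are large.} We claim that
\begin{equation}\label{eq:large}
\kappa\|\chi_-\phi\|^2\geq c\,\lambda^{-1}Q^2\|\phi\|_K^2\qquad\text{for all}\ \phi\in\mathcal N\,.
\end{equation}
Choose an integer $k$ such that $P=kQ$ satisfies $\lambda\leq|P|\leq2\lambda$. Since $|\sin kt|\leq k|\sin t|$,
$$
\|\chi_-\phi\|^2\geq\frac1{k^2}\|\sin(P\cdot x/2)\phi\|^2=\frac1{4k^2}\int|\widehat\phi(p)-\widehat\phi(p+P)|^2\,dp\,.
$$
We have $\widehat\phi=D\,(z\cdot\omega)/(2K)$ for some $z\in\C^3$. We restrict the integral to the set
$$
\Sigma=\left\{p:\ |\xi(p)|\leq\kappa\,,\ \omega\cdot P\geq|P|/2\right\}.
$$
On $\Sigma$ we have $\xi(p+P)\geq|p||P|-\kappa\geq c\lambda$. By Lemma \ref{lem:rest}(iii) and (iv), therefore,
$$
|\widehat\phi(p)|\geq c\,\frac{|\DF|\,|z\cdot\omega|}\kappa\,,\qquad|\widehat\phi(p+P)|\leq C\,\frac{|\DF|\,|z|}\lambda\qquad\text{for}\ p\in\Sigma\,.
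$$
The set $\Sigma$ has radial width of order $\kappa$. Its angular part is a cap of fixed size, on which the integral of $|z\cdot\omega|^2$ is at least $c|z|^2$. Hence
$$
\|\chi_-\phi\|^2\geq\frac{\DF^2|z|^2}{k^2}\left(\frac c\kappa-\frac{C\kappa}{\lambda^2}\right)\geq c\,\frac{\DF^2|z|^2}{k^2\kappa}\,,
$$
where we used $\kappa\leq Ce^{-c/\lambda}$. Since $k\leq2\lambda/|Q|$ and $\|\phi\|_K^2\leq C\DF^2|z|^2/\lambda$, this proves \eqref{eq:large}.

By \eqref{eq:x} and \eqref{eq:large}, $Q^2\|\phi\|_K^2\leq C\lambda X$. The right side of \eqref{eq:almost} is thus at least $(c-C\lambda)X$, which is positive for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have already seen that $T_c>0$. Let $\lambda$ be so small that Lemmas \ref{lem:rest} and \ref{lem:moving} hold.

If $T<T_c$, Lemma \ref{lem:rest}(ii) shows that $K+\lambda V\geq0$ with kernel $\mathcal N$. Together with Lemma \ref{lem:moving}, this verifies the hypotheses of Proposition \ref{criterion}(b) and (c). The gap function is non-zero on the Fermi sphere by Lemma \ref{lem:rest}(iii).

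If $T=T_c$, the same two lemmas give $M_Q^0+\lambda V\geq0$ for all $Q$. By \eqref{eq:kbounds} this remains true for $T>T_c$, and Proposition \ref{criterion}(a) completes the proof.
\end{proof}

\end{document}
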